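# Geodesic midpoint large deviations from the reflection principle and the cycle lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberts, Basu, Groathouse and Shen found the large deviation rate for the midpoint of a geodesic in planar last-passage percolation with general i.i.d. weights. We give a short, self-contained proof of their full theorem. The upper bound is the reflection principle. For the lower bound, the cycle lemma and one heavy weight force the geodesic through the exact prescribed vertex. The same argument covers every direction, including the corner, and also gives the rate for the maximal displacement of the geodesic.

## 1. The theorem

Let $(\omega(x))_{x\in\mathbb Z^2}$ be i.i.d. copies of a random variable $\omega\ge0$ with unbounded support and with $\mathbb E e^{\alpha\omega}<\infty$ for some $\alpha>0$. A *path* $\pi=(\pi_0,\dots,\pi_\ell)$ has steps $e_1$ or $e_2$, and its weight is $\omega(\pi_1)+\dots+\omega(\pi_\ell)$. For $a\le b$ (coordinatewise), let $G(a,b)$ be the largest weight of a path from $a$ to $b$. A maximizing path is a *geodesic*. Write $G(x)=G(0,x)$ and $\mathbf n=(n,n)$.

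Let $\Gamma$ be a geodesic from $0$ to $\mathbf n$. It is almost surely unique if $\omega$ has a continuous law; otherwise, take any measurable choice. Its midpoint and maximal displacement are
$$
\operatorname{Mid}_n=\Gamma_n,\qquad D_n=\max_{x\in\Gamma}\,(x_1-x_2).
$$

Fix $0<t\le 1/2$, and put $k_n=\lfloor n/2+tn\rfloor$ and $z_n=(k_n,\lfloor n/2-tn\rfloor)$. The diagonal time constant and the upper-tail rate function are
$$
\mu=\lim_{n\to\infty}\frac{G(\mathbf n)}{2n},\qquad
\mathcal J_t(r)=-\lim_{n\to\infty}\frac1n\log\mathbb P\big(G(z_n)\ge rn\big).
$$
The constant $\mu$ is called $\mu_0$ in [3].

**Theorem 1.** *For every $0<t\le1/2$, each of the three events*
$$
\{\operatorname{Mid}_n\cdot e_1=k_n\}\ \subset\ \{\operatorname{Mid}_n\cdot e_1\ge k_n\}\ \subset\ \{D_n\ge 2k_n-n\}
$$
*has probability $\exp\big(-2n\mathcal J_t(\mu)+o(n)\big)$ as $n\to\infty$.*

### Previous proofs

The statement for the first two events is the main theorem of Alberts, Basu, Groathouse and Shen [3, Theorem 1.1]. They also assume that the law of $\omega$ is continuous and that $\lim G(z_n)/n<\mu$. We use neither assumption.

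Most of their work is in the lower bound, which adapts a construction of Agarwal and Basu [2]. They plant a chain of heavy macroscopic blocks in a perturbed direction. They cut each competing path into three pieces, which they control by the BKR inequality and by ratios of tail probabilities. This brings the geodesic near the target. To reach the exact vertex, they average over translates and use the ordering of geodesics. The case $t=1/2$ needs a separate construction with two further scales.

Two later papers reprove parts of the theorem.

* Agarwal [1] obtains the rate of the second event for $t<1/2$. The deduction is short, but it rests on large deviation principles for the whole passage-time metric and for its geodesics, which are the main results of that paper. As noted there, the method does not give the lower bound at $t=1/2$.
* McKeown and Nakajima [9] prove the lower bound for the corner path ($t=1/2$) in every dimension. They assume in addition that an exponential tilt of the weight law has mean $\mu$.

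### What is new

We derive Theorem 1 from two finite-$n$ inequalities, Propositions 3 and 5. They compare geodesic probabilities directly with passage-time tails, with polynomial losses that are uniform in the target vertex.

The key step is Lemma 4, which applies the classical cycle lemma [5, 10] to the environment. It turns a path with large total weight into one whose initial segments are all heavy. Two such paths, joined at one heavy vertex, beat detours of every length at once.

As a result, the lower bound needs no block construction, no averaging and no separate corner case. About $\mathcal J_t(r)$ we need only finiteness and continuity in $r$, and nothing about its dependence on $t$. To my knowledge, this use of the cycle lemma and the two inequalities are new.

The general plan of planting a heavy path and controlling its competitors by a correlation inequality comes from [2, 3]. The condition that pins the geodesic resembles the renewal points of Foss, Martin and Schmidt [6]. The upper bound refines that of [3], where the reflection is made at the midpoint.

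## 2. Preliminaries

For $x\ge0$, write $|x|=x_1+x_2$ and $\bar x=(x_2,x_1)$. For $a\le b$, let $(a,b]=\{x\in\mathbb Z^2:a\le x\le b,\ x\ne a\}$. Two facts follow from the definitions.

* **Symmetry.** $G(a,b)$ depends only on the weights in $(a,b]$. It has the same law as $G(b-a)$ and as $G(\overline{b-a})$.
* **Superadditivity.** If $a\le b\le c$, then $G(a,b)$ and $G(b,c)$ are independent and nonnegative, and their sum is at most $G(a,c)$.

By Kingman's theorem, the limit $\mu$ exists almost surely and equals $\sup_n \mathbb EG(\mathbf n)/(2n)>0$. It is finite by Jensen's inequality, because $\mathbb Ee^{\alpha G(\mathbf n)}\le4^n(\mathbb Ee^{\alpha\omega})^{2n}$.

We use two textbook inequalities; see [4].

* **Harris.** Two decreasing events $A,B$ in finitely many independent real random variables satisfy $\mathbb P(A\cap B)\ge\mathbb P(A)\mathbb P(B)$.
* **Bounded differences.** Suppose $F$ is a function of $\ell$ independent random vectors, and changing any one vector changes $F$ by at most $L$. Then $\mathbb P(F>\mathbb EF+u)\le e^{-2u^2/(\ell L^2)}$ for $u>0$.

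We also need three routine facts about passage times. They are proved in full in Section 6.

**Lemma 2.**

(a) *For each $r>\mu$ there is an $M<\infty$ such that, with probability at least $1/2$, we have $G(a,b)\le r|b-a|+M$ for all $a\le0\le b$.*

(b) *For each $0<s<\mu$, we have $\frac1n\log\mathbb P(G(\mathbf n)<2sn)\to-\infty$.*

(c) *The limit $\mathcal J_t(r)$ exists, is finite, and is continuous in $r>0$.*

In Sections 3 and 4, $v\ge0$ is any lattice point with $|v|=n\ge1$.

## 3. The upper bound

**Proposition 3.** *If $h=v_1-v_2\ge0$, then for every real $T$,*
$$
\mathbb P(D_n\ge h)\le(n+1)\,\mathbb P\big(G(2v)\ge T\big)+\mathbb P\big(G(\mathbf n)<T\big).
$$

*Proof.* Along $\Gamma$, the quantity $x_1-x_2$ starts at $0$ and changes by $\pm1$ at each step. So if $D_n\ge h$, then $\Gamma$ visits a point $w$ with $0\le w\le\mathbf n$ and $w_1-w_2=h$. For this point, $G(\mathbf n)=G(0,w)+G(w,\mathbf n)$.

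There are at most $n+1$ candidates for $w$. Each satisfies $2v-w=\overline{\mathbf n-w}$, because $2v=(n+h,n-h)$. By symmetry, independence and superadditivity,
$$
\mathbb P\big(G(0,w)+G(w,\mathbf n)\ge T\big)
=\mathbb P\big(G(0,w)+G(w,2v)\ge T\big)
\le\mathbb P\big(G(2v)\ge T\big).
$$
Summing over $w$ bounds $\mathbb P(D_n\ge h,\ G(\mathbf n)\ge T)$, and the claim follows. ∎

## 4. The lower bound

Fix $r>\mu$. Call a sequence $y_1,\dots,y_n$ *steady* if $y_1+\dots+y_k\ge rk$ for every $k\le n$. Call a path $\pi$ from $0$ to $v$ steady if $\omega(\pi_1),\dots,\omega(\pi_n)$ is steady. Let $p$ be the probability that a steady path from $0$ to $v$ exists.

**Lemma 4 (cycle lemma).** $\ \mathbb P(G(v)\ge rn)\le(n+1)^2p$.

*Proof.* For each lattice point $w$ with $0\le w\le v$, define an environment $\omega^w$ on $(0,v]$ by exchanging the order of two boxes:

* translate the weights in $(w,v]$ to $(0,v-w]$;
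* translate the weights in $(0,w]$ to $(v-w,v]$.

Put the remaining weights of $(0,v]$ on the remaining sites in any fixed order. The two source boxes are disjoint, and so are the two target boxes. Thus $\omega^w$ is a deterministic permutation of i.i.d. weights, and it contains a steady path with probability $p$.

Now suppose that a path $\pi$ from $0$ to $v$ has weight at least $rn$. Put $S_k=\sum_{i=1}^k(\omega(\pi_i)-r)$, so that $S_n\ge0$. Choose $m\in\{0,\dots,n\}$ minimizing $S_m$, and let $w=\pi_m$.

The pieces of $\pi$ before and after $w$ move with their boxes. They join at $v-w$ to form a path from $0$ to $v$ whose weights in $\omega^w$ are
$$
\omega(\pi_{m+1}),\dots,\omega(\pi_n),\ \omega(\pi_1),\dots,\omega(\pi_m).
$$
After subtracting $r$ from each term, the partial sums are $S_k-S_m$ for $m<k\le n$, followed by $S_n+(S_k-S_m)$ for $1\le k\le m$. All of these are nonnegative.

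So on the event $\{G(v)\ge rn\}$, one of the at most $(n+1)^2$ environments $\omega^w$ contains a steady path. A union bound finishes the proof. ∎

**Proposition 5.** *There is a $c>0$, depending only on $r$ and the law of $\omega$, such that*
$$
\mathbb P(\operatorname{Mid}_n=v)\ge c\,(n+1)^{-4}\,\mathbb P\big(G(v)\ge rn\big)^2 .
$$

*Proof.* Take $M$ from Lemma 2(a). Let $\theta$ range over the paths from $0$ to $\mathbf n$ with $\theta_n=v$. Call $\theta$ *good* if $\omega(v)>M+2r$ and both of the sequences
$$
\omega(\theta_{n-1}),\dots,\omega(\theta_0)\qquad\text{and}\qquad\omega(\theta_{n+1}),\dots,\omega(\theta_{2n}),
$$
read outward from $v$, are steady.

**Step 1: the probability that a good path exists.** The two halves of $\theta$ can be chosen separately, and the three requirements involve weights on, below and above the line $x_1+x_2=n$, respectively. The lattice symmetries $x\mapsto v-x$ and $x\mapsto\overline{x-v}$ identify the possible first and second halves with the paths from $0$ to $v$. Hence
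$$
\mathbb P(\text{some path is good})=\mathbb P(\omega>M+2r)\,p^2. \tag{1}
$$

**Step 2: a good path beats the detours around $v$.** For fixed $\theta$, let $G^\theta$ denote passage times after the weights on $\theta$ are set to zero. Define
$$
B_\theta=\big\{G^\theta(a,b)\le r|b-a|+M\ \text{ whenever }\ 0\le a\le v\le b\le\mathbf n\big\}.
$$
Since $G^\theta\le G$, Lemma 2(a) and translation invariance give $\mathbb P(B_\theta)\ge1/2$.

Suppose that $\theta$ is good and $B_\theta$ occurs. Let $\gamma$ be a path from $0$ to $\mathbf n$ that misses $v$. Let $i$ be the last index before $n$, and $j$ the first index after $n$, at which $\gamma$ and $\theta$ agree. Two paths from $0$ can share a vertex only at the same index, so $\gamma_k\notin\theta$ for $i<k<j$. Therefore
$$
\sum_{i<k<j}\omega(\gamma_k)\le G^\theta(\theta_i,\theta_j)\le r(j-i)+M,
$$
whereas
$$
\sum_{i<k<j}\omega(\theta_k)\ge r(n-1-i)+\omega(v)+r(j-1-n)>r(j-i)+M.
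$$
Rerouting $\gamma$ along $\theta$ between $i$ and $j$ strictly increases its weight. Thus every geodesic passes through $v$.

**Step 3: combining the two events.** Order the paths $\theta$ in any fixed way, and let $A_\theta$ be the event that $\theta$ is the first good path. These events are disjoint.

Condition on the weights on $\theta$. They determine whether $\theta$ is good. The other requirement in $A_\theta$, that no earlier path is good, is decreasing in the remaining weights. The event $B_\theta$ is also decreasing in the remaining weights, and it does not depend on the weights on $\theta$. Applying Harris's inequality conditionally and then averaging gives
$$
\mathbb P(A_\theta\cap B_\theta)\ge\mathbb P(A_\theta)\,\mathbb P(B_\theta)\ge\tfrac12\,\mathbb P(A_\theta).
$$
By Step 2 and (1),
$$
\mathbb P(\operatorname{Mid}_n=v)\ge\sum_\theta\mathbb P(A_\theta\cap B_\theta)\ge\tfrac12\,\mathbb P(\omega>M+2r)\,p^2 .
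$$
Lemma 4 now gives the claim with $c=\frac12\mathbb P(\omega>M+2r)$, which is positive because $\omega$ is unbounded. ∎

## 5. Proof of Theorem 1

Let $v_n=(k_n,n-k_n)$. Since the three events are nested, it suffices to bound the first from below and the third from above.

For $r>\mu$, Proposition 5 and the inequality $v_n\ge z_n$ give
$$
\liminf_{n\to\infty}\frac1n\log\mathbb P(\operatorname{Mid}_n=v_n)\ge-2\mathcal J_t(r).
$$

For the upper bound, note that $2k_n-n\ge0$ for large $n$. Also $2v_n\le z_{2n+C}$, where $C=\lceil 2/(\frac12-t)\rceil$ if $t<1/2$ and $C=0$ if $t=1/2$. Let $0<s<s'<\mu$, and apply Proposition 3 with $T=s(2n+C)$. For large $n$,
$$
\mathbb P(D_n\ge2k_n-n)\le(n+1)\,\mathbb P\big(G(z_{2n+C})\ge s(2n+C)\big)+\mathbb P\big(G(\mathbf n)<2s'n\big).
$$
The last term is superexponentially small by Lemma 2(b), so
$$
\limsup_{n\to\infty}\frac1n\log\mathbb P(D_n\ge2k_n-n)\le-2\mathcal J_t(s).
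$$
Let $r\downarrow\mu$ and $s\uparrow\mu$, and use Lemma 2(c). ∎

## 6. Proof of Lemma 2

These arguments are standard. Part (a) uses truncation and concentration (compare [8]), and part (b) is Kesten's disjoint-strips argument [7].

**(a)** Let $x\ge0$ with $|x|=\ell\ge1$. Since $x+\bar x=(\ell,\ell)$, symmetry and superadditivity give
$$
2\,\mathbb EG(x)\le\mathbb EG(x+\bar x)\le2\mu\ell .
$$
Replace each weight by its minimum with $\ell^{1/3}$. The resulting passage time to $x$ still has mean at most $\mu\ell$. It is a function of $\ell$ independent antidiagonals of weights. A path meets each antidiagonal once, so changing one of them changes this passage time by at most $\ell^{1/3}$. By the bounded differences inequality,
$$
\mathbb P\big(G(x)>r\ell\big)\le(\ell+1)^2\,\mathbb P\big(\omega>\ell^{1/3}\big)+e^{-2(r-\mu)^2\ell^{1/3}} .
$$
The right side decays faster than any power of $\ell$. There are at most $(\ell+1)^3$ pairs $a\le0\le b$ with $|b-a|=\ell$. By Borel–Cantelli,
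$$
\sup_{a\le0\le b}\big(G(a,b)-r|b-a|\big)<\infty\quad\text{almost surely}.
$$
Take $M$ to be a median of this supremum.

**(b)** Choose an integer $K$ such that $X=G((K,K))$ has mean greater than $2sK$. Then choose $\lambda>0$ so small that $\rho=\mathbb Ee^{\lambda(2sK-X)}<1$. Fix an integer $R\ge1$. For large $n$, set
$$
m=\lfloor n/K\rfloor-3R,\qquad u_{d,i}=\big((3d+i)K,\ iK\big),\qquad Y_d=\sum_{i=1}^mG(u_{d,i-1},u_{d,i})\quad(0\le d<R).
$$
Each $Y_d$ is a sum of $m$ independent copies of $X$, and $Y_d\le G(\mathbf n)$ by superadditivity. The $Y_d$ are independent, because they use the disjoint strips $(3d-1)K\le x_1-x_2\le(3d+1)K$. By Markov's inequality,
$$
\mathbb P\big(G(\mathbf n)<2sn\big)\le\mathbb P(Y_0<2sn)^R\le\big(e^{2\lambda s(n-mK)}\rho^m\big)^R .
$$
Since $n-mK$ stays bounded,
$$
\limsup_{n\to\infty}\frac1n\log\mathbb P\big(G(\mathbf n)<2sn\big)\le\frac RK\log\rho .
$$
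Let $R\to\infty$.

**(c)** Since $z_n+z_m\le z_{n+m}$, superadditivity gives
$$
\mathbb P\big(G(z_{n+m})\ge rn+r'm\big)\ge\mathbb P\big(G(z_n)\ge rn\big)\,\mathbb P\big(G(z_m)\ge r'm\big).
$$
These probabilities are positive for $n,m\ge2$, because $\omega$ is unbounded. Taking $r'=r$, Fekete's subadditive lemma shows that $\mathcal J_t(r)$ exists and is finite. Taking $m=n$ gives
$$
2\mathcal J_t\Big(\frac{r+r'}2\Big)\le\mathcal J_t(r)+\mathcal J_t(r').
$$
The function $\mathcal J_t$ is nondecreasing, so it has one-sided limits. Apply the last inequality to the pairs $(r,r+2\varepsilon)$ and $(r-\varepsilon,r+\varepsilon)$, and let $\varepsilon\downarrow0$. The first pair gives $\mathcal J_t(r+)=\mathcal J_t(r)$, and the second then gives $\mathcal J_t(r-)=\mathcal J_t(r)$. ∎
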